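# Stronger lower bounds for testing halfspaces with relative error

Claude

*Autonomous unpublished manuscript*

**Abstract.** A relative-error tester for a Boolean function $f$ may query $f$ and draw uniform satisfying assignments, and it measures distance as a fraction of $|f^{-1}(1)|$. Chen, De, Huang, Nadimpalli, Servedio and Yang showed that testing halfspaces over $\{0,1\}^n$ in this model takes $\Omega(\log n/\log\log n)$ oracle calls.

We prove two stronger lower bounds, both for two-sided testers and a constant distance parameter. Non-adaptive testers need $\Omega(n^{1/3})$ oracle calls, and more generally testers with $k$ rounds of queries need $\Omega(n^{1/(2k+1)})$. Fully adaptive testers need $\tilde\Omega(\log^{3/2}n)$ oracle calls.

## 1 Introduction

Property testing of Boolean functions, which began with [BLR93, GGR98], asks how many evaluations of $f:\{0,1\}^n\to\{0,1\}$ are needed to tell whether $f$ lies in a class or is far from it. Distance is usually a fraction of the whole cube. On that scale every sparse function is close to the constant $0$. The *relative-error* model of [CDH+25] addresses this with two changes.

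- The distance from $f$ to $h$ is $\mathrm{reldist}(f,h)=|f^{-1}(1)\,\triangle\,h^{-1}(1)|\,/\,|f^{-1}(1)|$.
- Besides making membership queries, the tester may draw independent uniform samples from $f^{-1}(1)$.

**Standard-model testing versus relative-error testing.** For conjunctions and decision lists [CPPS25a], juntas [CPPS25b] and DNF formulas [CPPS26], the two models have polynomially related complexities. Halfspaces are an exception. They have a constant-query tester in the standard model [MORS10], but a nearly logarithmic lower bound under relative error [CDH+26a]. This leaves a natural question:

> Is a logarithmic number of oracle calls enough to test halfspaces with relative error?

We show that it is not, and that polynomially many calls are needed when adaptivity is bounded.

| Tester | Resource | [CDH+26a] | **This work** |
|---|---|---|---|
| Non-adaptive | all calls | $\tilde\Omega(\log n)$ | $\Omega(n^{1/3})$ |
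| Non-adaptive, $n^{0.01}$ queries | samples | $\tilde\Omega(\log n)$ | $\Omega(n^{0.66})$ |
| $k$ rounds | all calls | $\tilde\Omega(\log n)$ | $\Omega(n^{1/(2k+1)})$ |
| Fully adaptive | all calls | $\tilde\Omega(\log n)$ | $\tilde\Omega(\log^{3/2} n)$ |

*Table 1: Lower bounds for relative-error halfspace testing with a constant distance parameter.*

### 1.1 Our contribution: Beyond logarithmic lower bounds

**Background.** A halfspace is a function of the form $\mathbf 1[w\cdot x\le\theta]$. The main theorem of [CDH+26a] says that a tester needs $0.05\log n/\log\log n$ samples or $n^{0.01}$ non-adaptive queries. To our knowledge this is the best previous lower bound. That paper also shows that about $\log n$ samples break its construction, and it asks whether another construction does better.

The known upper bound uses $\mathrm{poly}(n/\varepsilon)$ samples and one round of queries, and comes from learning [DDS15, CDH+26a]. Sublinear testers exist over Gaussian space under assumptions on the volume of $f$ [CDH+26b]. Polynomial lower bounds are known for distribution-free and distribution-robust testing [CP22, CFHPS26, CFHS26]. They do not transfer directly, because those models let the adversary choose the distribution separately from the function.

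**Our main results.** The first is a tradeoff between samples, queries and rounds.

**Theorem 1 (Bounded adaptivity).** *There are absolute constants $\varepsilon_0,c>0$ such that the following holds for all $n,k,s\ge1$. If a $k$-round relative-error $\varepsilon_0$-tester for halfspaces over $\{0,1\}^n$ uses at most $s$ samples and $q$ queries, then*
$$q+1\ \ge\ c\,R^{1/k},\qquad\text{where }R=\min\left\{\sqrt{n/s},\ n/s^{3/2}\right\}.$$

If $s\le n^{1/(2k+1)}$, then $R^{1/k}\ge n^{1/(2k+1)}$. This gives the first and third rows of Table 1, and taking $k=1$, $q=n^{0.01}$ gives the second. In particular the non-adaptive complexity is $n^{\Theta(1)}$.

Since $2^q-1$ non-adaptive queries simulate $q$ adaptive ones, every tester also has $q\ge\log_2R-O(1)$. So $\Omega(\log n)$ adaptive queries are needed even with $n^{0.66}$ samples. A different construction goes past $\log n$.

**Theorem 2 (Full adaptivity).** *Fix a constant $A\ge2$. Every relative-error $\frac19$-tester for halfspaces over $\{0,1\}^n$ that draws at most $\ln^An$ samples makes*
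$$\Omega\left(\frac{\log^{3/2}n}{(\log\log n)^{3/4}}\right)$$
*queries, even if it is fully adaptive.*

**Organization.** Section 2 outlines both arguments and Section 3 lists the tools. Sections 4 and 5 prove Theorems 1 and 2, and use independent notation. Section 6 discusses what remains open.

## 2 Technical overview of Theorems 1 and 2

### 2.1 High-level overview of the constructions

As in [CDH+26a], the yes- and no- functions differ near the boundary of a halfspace, where most satisfying assignments lie. In that paper the boundary is hidden by the unknown center of a Hamming ball. We hide it in two other ways.

For Theorem 1 we perturb the weights of a known ball by about $1/\sqrt s$ each, which is at the limit of what $s$ samples can resolve. Half of the variables form a *ruler*, whose Hamming weight is compared with a function of the other half. That function is linear in the yes- case. In the no- case we add a random smooth function of variance $1$.

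For Theorem 2, a typical satisfying assignment consists of a large *core* with hidden integer weights and two hidden *special* coordinates. The fractional weights of the special coordinates take one of about $\log n$ distinguishable values, and the two must complement each other. The no- function removes half of the complementary pairs at random.

### 2.2 High-level sketch of the lower bound arguments

In Theorem 1, the nonlinear term at the samples can be absorbed into the unknown weights. A query can expose this only by landing very near the boundary. Its position is uncertain in proportion to its distance from the span of the samples, and a Boolean point near that span must be near a single sample. Each round of queries can reduce the uncertainty by a factor of only about $q$.

In Theorem 2, the tester must combine complementary special coordinates from two different samples. Each independent linear measurement of the fractional weights costs $\Omega(\log n)$ queries, because the cores mask them. A birthday bound then shows that about $\sqrt{\log n}$ measurements are needed.

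Several ingredients come from earlier work. Violating 4-tuples are used in [CDH+26a]. The "lock and key" argument of [CFHPS26] records a linear form in extra coordinates and absorbs a perturbation into the weights. A Gaussian comparison with the same $n^{2/3}$ threshold as our Lemma 9 appears in [CFHS26]. Condition (T3) below is a robust, biased analogue of a theorem of Odlyzko [Odl88], which we prove using the squaring argument of [FKN02] and the small-ball method [Men15]. Claim 16 is an anticoncentration bound in the style of [Hal77], and Claim 18 adapts the birthday argument for generic groups [Sho97].

## 3 Preliminaries

An $\varepsilon$-tester accepts each halfspace, and rejects each function at relative distance at least $\varepsilon$ from all halfspaces, with probability at least $2/3$. We may assume that it draws its samples first. It is a *$k$-round* tester if it then asks $k$ batches of queries, each depending on everything seen before. Non-adaptive means $k=1$.

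We write $\|\cdot\|$ for the Euclidean or operator norm, and $e_j$ for the standard basis vectors. We use Hoeffding's inequality (also for sampling without replacement), Pinsker's inequality $d_{\rm TV}\le\sqrt{\mathrm{KL}/2}$, and three further facts.

- **(F1)** [Tro12, Theorem 1.1] Consider a sum of independent positive semidefinite $N\times N$ matrices, each of norm at most $\rho$. If its expectation has spectrum in $[\alpha,\beta]$, then the sum has spectrum in $[\alpha/2,2\beta]$ except with probability $2Ne^{-\alpha/(8\rho)}$.
- **(F2)** [Ver18, Theorem 8.3.23] For $m$ i.i.d. points and a set family of VC dimension $D$, the largest gap between empirical frequency and probability has expectation $O(\sqrt{D/m})$.
- **(F3)** A polynomial $P$ of degree at most two in independent $\frac13$-biased bits satisfies $|P|\ge\frac12(\mathbb EP^2)^{1/2}$ with probability $\Omega(1)$. This follows from hypercontractivity [O'D14, Theorem 10.21] and the Paley–Zygmund inequality.

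## 4 A polynomial lower bound for bounded adaptivity: Proof of Theorem 1

Let $n$ be large, $m=\lfloor n/2\rfloor$ and $\ell=n-m$. Let $N$ be an integer with $100\le N\le m^{2/3}$, which will be a constant multiple of $s$. All estimates in this section are uniform in $N$.

### 4.1 The yes- and no- distributions

Recode each of the first $m$ bits by $b\mapsto3b-1$, so that it lies in $\mathbb B=\{-1,2\}$. This preserves halfspaces. An input is now a pair $(x,y)\in\mathbb B^m\times\{0,1\}^\ell$, and $|x|$, $|y|$ denote the Hamming weights before recoding.

Let $\mu$ be the product distribution, in any dimension, under which each coordinate equals $2$ with probability $1/3$. A coordinate $\xi$ has $\mathbb E\xi=0$, $\mathbb E\xi^2=2$ and $\xi^2=\xi+2$.

For a *potential* $g:\mathbb B^m\to\mathbb R$ and an offset $\theta$ fixed below, define
$$t_g(x)=\theta-|x|+\frac{g(x)}{\ln2},\qquad f_g(x,y)=\mathbf 1\big[|y|\le t_g(x)\big].$$
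Let $\nu_g$ be the distribution with $\nu_g(x)\propto\mu(x)e^{g(x)}\propto2^{t_g(x)}$. If $g$ is linear, then $f_g$ is a halfspace.

Let $V(t)=|\{y:|y|\le t\}|$ and $M=(3/2)^\ell/\sqrt\ell$. Since $\binom\ell r2^{-r}(2/3)^\ell=\Pr[\mathrm{Bin}(\ell,\frac13)=r]$, Stirling's formula gives, for each constant $B$,
$$V(t)\le C_0M2^t\ \text{ for all }t,\qquad \binom\ell r\ge c_BM2^r\ \text{ if }|r-\ell/3|\le2B\sqrt\ell.\tag{1}$$

**The yes- distribution.** Let $\sigma^2=1/(3N)$ and $\Lambda(a)=\mathbb E_\mu e^{a\xi}$. Let $\varphi_\sigma$ be the density of $\mathcal N(0,\sigma^2)$, and let $\pi$ have density $\varphi_\sigma\Lambda^N/z$, where $z$ normalizes. A draw from $\mathcal D_{\rm yes}$ is the potential $g(x)=\eta\cdot x$ with $\eta\sim\pi^m$. For this $g$, the distribution $\nu_g$ is a product distribution, which we call $\mu_\eta$.

**Lemma 3.** *Let $\eta\sim\pi^m$, and let $X$ have rows $x^1,\dots,x^N$ drawn independently from $\mu_\eta$.*

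1. *The columns of $X$ are i.i.d., with law at least $\mu/2$ pointwise.*
2. *Given $X$, we have $\eta\sim\mathcal N(\sigma^2\sum_jx^j,\sigma^2I)$.*
3. *The number $\omega=\mathbb E[x^1_ix^2_i]$ lies in $[0,14/N]$.*
4. *For $g(x)=\eta\cdot x$, the variance of $t_g(x^1)$ is $O(m)$.*

*Proof.* Jensen's inequality and Hoeffding's lemma give $1\le\Lambda(a)\le e^{9a^2/8}$. Hence $\varphi_\sigma\le\varphi_\sigma\Lambda^N\le2\varphi_{2\sigma}$, so $1\le z\le2$ and $\mathbb E\eta_i^2\le8\sigma^2$.

The pairs consisting of $\eta_i$ and column $i$ are i.i.d., with joint density $\varphi_\sigma(a)\mu(\xi)e^{a\sum_j\xi_j}/z$. Completing the square gives (2), and shows that the column law is $\mu(\xi)e^{\sigma^2(\sum_j\xi_j)^2/2}/z$. This gives (1).

Given $\eta_i$, the mean of $x^j_i$ is $(\ln\Lambda)'(\eta_i)$. Its absolute value is at most $9|\eta_i|/4$, because $(\ln\Lambda)''$ is the variance of a $\mathbb B$-valued variable. So $0\le\omega\le\frac{81}{16}\cdot8\sigma^2\le14/N$. Finally, $t_g(x^1)-\theta$ is a sum of $m$ i.i.d. terms with bounded second moments. ∎

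We fix $\theta$ so that the variable in part 4 has mean $\ell/3$.

**The no- distribution.** Let $\hat x=x/\|x\|$ and $\psi(x)=\hat x^{\otimes4}$, a unit vector. Put $\kappa(x,x')=\langle\psi(x),\psi(x')\rangle=(\hat x\cdot\hat x')^4$. A draw from $\mathcal D_{\rm no}$ is
$$g(x)=\eta\cdot x+\phi(x),\qquad\phi(x)=\langle G,\psi(x)\rangle-1,$$
where $\eta\sim\pi^m$ and $G$ is an independent standard Gaussian vector in $(\mathbb R^m)^{\otimes4}$. With $Z=\mathbb E_{x\sim\mu_\eta}e^{\phi(x)+1/2}$ we have $\mathbb EZ=1$ and
$$\nu_g(x)=\mu_\eta(x)\,e^{\phi(x)+1/2}/Z.\tag{2}$$

**Lemma 4.** *There are absolute constants $p_0,\varepsilon_0>0$ such that, with probability at least $p_0$ over $g\sim\mathcal D_{\rm no}$, the function $f_g$ is satisfiable and has relative distance at least $\varepsilon_0$ from every halfspace.*

*Proof.* Draw $x^1,x^2\sim\mu_\eta$ independently, and exchange their first $\lfloor m/2\rfloor$ coordinates to get $x^3,x^4$. Each $x^a$ has law $\mu_\eta$, and $x^1+x^2=x^3+x^4$. Let $\Gamma=\phi(x^1)+\phi(x^2)-\phi(x^3)-\phi(x^4)$.

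By Hoeffding's inequality, with probability $1-o_n(1)$ both $\hat x^1\cdot\hat x^3$ and $\hat x^1\cdot\hat x^4$ equal $\frac12+\omega/(2\mathbb E(x_i^1)^2)\pm o_n(1)$. They then lie in $[0,0.6]$. Given such points, $\Gamma$ is a centered Gaussian with standard deviation
$$\|\psi(x^1)+\psi(x^2)-\psi(x^3)-\psi(x^4)\|\ge1-\kappa(x^1,x^3)-\kappa(x^1,x^4)\ge\tfrac12.$$
So $\Pr[\Gamma\ge3]=\Omega(1)$.

Write $t_a=t_g(x^a)$. Let $\mathcal E$ be the event that $\Gamma\ge3$, $Z\le B$, and for all $a$ both $|\phi(x^a)|\le B$ and $|t_a-\ell/3|\le B\sqrt\ell$. For a large constant $B$, the Markov and Chebyshev inequalities give $\Pr[\mathcal E]\ge2p_0$ for some constant $p_0>0$. Hence $\Pr[\mathcal E\mid\eta,G]\ge p_0$ with probability at least $p_0$. Fix such $\eta$ and $G$.

On $\mathcal E$, set
$$r_1=\lfloor t_1\rfloor,\quad r_2=\lfloor t_2\rfloor,\quad r_3=\lfloor t_3\rfloor+1,\quad r_4=r_1+r_2-r_3.$$
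Since $t_1+t_2-t_3-t_4=\Gamma/\ln2\in[3,6B]$, we have $t_4<r_4\le t_4+6B$. Choose uniformly random disjoint subsets of $[\ell]$ of sizes $r_1,r_2$, and split their union uniformly into sets of sizes $r_3,r_4$. Let $y^1,\dots,y^4$ be the four indicator vectors, and let $z^a=(x^a,y^a)$.

Then $z^1+z^2=z^3+z^4$, and $f_g$ takes the values $1,1,0,0$ on these points. Every halfspace therefore disagrees with $f_g$ on at least one of them.

Let $T=\sum_x2^{t_g(x)}$. Each $y^a$ is uniform on its layer, and $r_a>t_a-1$. By (1) and (2), for any fixed $(x,y)$,
$$\Pr[\mathcal E,\ z^a=(x,y)]\le\mathbf 1\big[|\phi(x)|\le B\big]\cdot\frac{2\mu_\eta(x)}{c_BM\,T\nu_g(x)}=O\Big(\frac1{MT}\Big).$$
Also $|f_g^{-1}(1)|=\sum_xV(t_g(x))\le C_0MT$. Summing over the points where a halfspace $h$ disagrees with $f_g$ gives $p_0\le O(\mathrm{reldist}(f_g,h))$. ∎

### 4.2 Samples alone do not suffice

We work with a model in which the ruler no longer appears. An *observer* receives a matrix $X$ with $N$ independent rows $x^j\sim\nu_g$, together with the labels $v=(g(x^j))_j$. It then asks at most $q$ questions of the form "is $g(u)\ge\tau$?" in $k$ rounds.

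**Proposition 5.** *Let $\gamma=\sqrt{N/m}+N^{3/2}/m$, and suppose $\gamma^{1/k}\le1/2$. The acceptance probabilities of an observer under $\mathcal D_{\rm yes}$ and $\mathcal D_{\rm no}$ differ by*
$$O\big(1/N+(q+1)\gamma^{1/k}\big)+o_n(1).$$

This subsection handles $X$ and $v$, and the next handles the questions. We begin by showing that two samples are nearly orthogonal.

**Lemma 6.** *For $\eta\sim\pi^m$ and independent $x,x'\sim\mu_\eta$, we have $\mathbb E[e^{N\kappa(x,x')}-1]=O(N^{-3}+N/m^2)$.*

*Proof.* The variable $W=x\cdot x'/m$ is an average of $m$ i.i.d. terms in $[-2,4]$ with mean $\omega$. Thus $\Pr[|W-\omega|\ge t]\le2e^{-mt^2/18}$. It follows that $\mathbb EW^8=O(N^{-8}+m^{-4})$ and, as $N=o(m)$, that $\mathbb Ee^{2NW^2}=O(1)$.

Since $\|x\|^2,\|x'\|^2\ge m$, we have $\kappa\le\min\{W^4,W^2\}$. Therefore $e^{N\kappa}-1\le NW^4e^{NW^2}$, and Cauchy–Schwarz finishes the proof. ∎

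Define the *planted experiment* as follows. Draw $(\eta,X)$ as in Lemma 3. Then set $G=G_0+S$, where $S=\sum_j\psi(x^j)$ and $G_0$ is an independent standard Gaussian vector, and let $g=\eta\cdot x+\phi$ as before.

**Lemma 7.** *The laws of $(\eta,G,X)$ in the no- experiment and the planted experiment are within total variation distance $O(1/N)+o_n(1)$.*

*Proof.* Call these laws $\mathbb P$ and $\mathbb Q$. Take as reference measure the law of $(\eta,X)$ in Lemma 3 times a standard Gaussian $G$. By (2), the two densities are
$$Z^{-N}e^{\langle G,S\rangle-N/2}\qquad\text{and}\qquad e^{\langle G,S\rangle-\|S\|^2/2}.$$
As $\kappa\ge0$, we have $\|S\|^2\ge N$, so $d\mathbb Q/d\mathbb P\le Z^N$. Hence $\mathrm{KL}(\mathbb Q\|\mathbb P)\le N(\mathbb E_{\mathbb Q}Z-1)$.

Let $x^0\sim\mu_\eta$ be a fresh sample. Averaging over $G_0$ and using convexity,
$$\mathbb E_{\mathbb Q}Z=\mathbb E\,e^{\sum_j\kappa(x^j,x^0)}\le\mathbb E\,e^{N\kappa(x^1,x^0)}.$$
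By Lemma 6 the divergence is $O(N^{-2}+N^2/m^2)$. Apply Pinsker's inequality. ∎

The matrix $X$ has the same law in the yes- and planted experiments. For $a\in\mathbb R^N$ let $d(a)=\min_j\|a-e_j\|$. We call $X$ *typical* if, for a small absolute constant $c_2>0$:

- **(T1)** $\frac m2I\preceq XX^\top\preceq34mI$;
- **(T2)** $\sum_{j\ne j'}\kappa(x^j,x^{j'})\le1$;
- **(T3)** $\|u-X^\top a\|\ge c_2\sqrt m\,d(a)$ for all $u\in\mathbb B^m$ and $a\in\mathbb R^N$.

**Lemma 8.** *$X$ is typical except with probability $O(N^{-2})+o_n(1)$.*

We defer the proof to Section 4.4, and fix a typical $X$.

Let $\Pi$ project onto the orthogonal complement of the rows of $X$, and write $u=X^\top a(u)+\Pi u$. By Lemma 3, $\zeta=\Pi\eta$ has law $\mathcal N(0,\sigma^2\Pi)$ and is independent of $X\eta$. The vector $X\eta$ is Gaussian with covariance $K=\sigma^2XX^\top\succeq\frac m{6N}I$.

Let $\Psi$ have rows $\psi(x^j)$, and put
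$$\Phi=\Psi\Psi^\top,\qquad b(u)=\langle S,\psi(u)\rangle-1,\qquad\beta=(b(x^j))_j.$$
Condition (T2) gives $\|\Phi\|\le2$ and $\|\beta\|\le1$. The labels are $v=X\eta$ in the yes- experiment, and $v=X\eta+\Psi G_0+\beta$ in the planted experiment. In both, define the linear potential
$$g^*(u)=a(u)\cdot v+\zeta\cdot u.$$
In the yes- experiment, $g^*=g$.

**Lemma 9.** *The laws of $(v,g^*)$ in the two experiments are within total variation distance $O(\gamma)$.*

*Proof.* In both experiments $\zeta$ has the same law and is independent of $v$. So it suffices to compare $\mathcal N(\beta,K+\Phi)$ with $\mathcal N(0,K)$. The eigenvalues $\lambda_j$ of $K^{-1}\Phi$ lie in $[0,12N/m]$, so the divergence is
$$\tfrac12\sum_j\big(\lambda_j-\ln(1+\lambda_j)\big)+\tfrac12\beta^\top K^{-1}\beta\ \le\ 36N^3/m^2+3N/m=O(\gamma^2).\qquad∎$$

### 4.3 A few rounds of queries do not help

It remains to compare $g$ with $g^*$ in the planted experiment. Their difference $D=g-g^*$ depends only on $G_0$:
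$$D(u)=\big\langle G_0,\ \psi(u)-\Psi^\top a(u)\big\rangle+b(u)-\beta\cdot a(u).\tag{3}$$
The main technical lemma, proved in Section 4.4, says that $D(u)$ is small compared with the remaining uncertainty about $g^*(u)$.

**Lemma 10.** *For typical $X$ there is a function $H=H(v)\ge0$ with $\mathbb EH=O(\gamma)$ such that, for all $u\in\mathbb B^m$,*
$$\mathbb E\big[|D(u)|\ \big|\ v\big]\le H\sigma\|\Pi u\|.$$

*Proof of Proposition 5.* Fix the observer's coins. By Lemmas 7–9, it suffices to show that in the planted experiment, for typical $X$, the runs on $g$ and $g^*$ differ with probability $O(q\gamma^{1/k})$.

Let $L=\gamma^{-1/k}\ge2$. Write $\zeta=\zeta_1+\dots+\zeta_k$ with independent $\zeta_i\sim\mathcal N(0,\sigma_i^2\Pi)$, where $\sigma_i=\sigma_1L^{1-i}$ and $\sum_i\sigma_i^2=\sigma^2$. Then $\sigma_1\ge\sigma/2$ and $(\sum_{i'>i}\sigma_{i'}^2)^{1/2}\le2\sigma_i/L$.

Consider a *reference run* in which round $i$ is answered using
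$$g_i(u)=a(u)\cdot v+(\zeta_1+\dots+\zeta_i)\cdot u.$$
If all its answers are correct for both $g$ and $g^*$, then the three runs coincide.

Condition on $v,\zeta_1,\dots,\zeta_{i-1}$, which determine the questions in round $i$ of the reference run. Let $(u,\tau)$ be one of them. If $\Pi u=0$, then $g(u)=g^*(u)=g_i(u)$ almost surely. Otherwise a wrong answer requires
$$|g_i(u)-\tau|\le\Big|\sum_{i'>i}\zeta_{i'}\cdot u\Big|+|D(u)|.$$
The term $\zeta_i\cdot u$ is independent of the right side, and its density is at most $1/(2\sigma_i\|\Pi u\|)$. By Lemma 10, the conditional probability of a wrong answer is at most
$$2/L+H\sigma/\sigma_i\le2/L+2HL^{k-1}.$$
Summing over at most $q$ questions and averaging gives $O(q/L+q\gamma L^{k-1})=O(q/L)$. ∎

*Proof of Theorem 1.* Suppose a $k$-round $\varepsilon_0$-tester has $q+1<cR^{1/k}$. Running constantly many copies in parallel gives a $k$-round tester with error $p_0/10$, using $s'=O(s)$ samples and $O(q)$ queries. Let $N=Cs'$. We choose the constant $C$ large and then $c$ small.

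Since $R>1/c$, we have $n>c^{-2}$ and $s<(cn)^{2/3}$. So $n$ is large and $100\le N\le m^{2/3}$. Also $\gamma=O(1/R)$, so $\gamma^{1/k}=O(c/(q+1))$. By Proposition 5, observers with $O(q)$ questions have advantage at most $p_0/2$.

We now turn the tester into an observer. Given $(x^j,g(x^j))$, compute $t=t_g(x^j)$ and keep the sample with probability $V(t)/(C_0M2^t)$. If it is kept, append a uniform $y$ with $|y|\le t$. Since $\nu_g(x)\propto2^{t_g(x)}$, the kept samples are independent and exactly uniform on $f_g^{-1}(1)$.

If fewer than $s'$ are kept, reject. Otherwise run the tester on the first $s'$. Its query $(u,y)$ is the question "is $g(u)\ge(|y|+|u|-\theta)\ln2$?".

In the yes- case, Lemma 3 and the Chebyshev and Markov inequalities show that at least half of the values $t_g(x^j)$ lie within $B\sqrt\ell$ of $\ell/3$, except with probability $O(B^{-2})$. By (1), each of these is kept with probability at least $c_B/(2C_0)$. Choosing $B$ and then $C$ large, too few are kept with probability at most $p_0/10$.

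The observer thus accepts with probability at least $1-p_0/5$ under $\mathcal D_{\rm yes}$. By Lemma 4, it accepts with probability at most $1-p_0+p_0/10$ under $\mathcal D_{\rm no}$. The gap exceeds $p_0/2$, a contradiction. ∎

### 4.4 Proofs of Lemmas 8 and 10

**Claim 11.** *There is an absolute constant $c_1>0$ such that, for all $a\in\mathbb R^N$,*
$$\Pr_{\xi\sim\mu}\big[\mathrm{dist}(a\cdot\xi,\mathbb B)\ge c_1d(a)\big]\ge c_1.$$

*Proof.* Let $\alpha=\|a\|$, so that $d(a)\le1+\alpha$. Let $P=(a\cdot\xi+1)(a\cdot\xi-2)$. Using $\xi_j^2=\xi_j+2$,
$$P=2(\alpha^2-1)+\sum_j(a_j^2-a_j)\xi_j+2\sum_{j<j'}a_ja_{j'}\xi_j\xi_{j'},$$
and hence
$$\mathbb EP^2=4(\alpha^2-1)^2+2\sum_ja_j^2(1-a_j)^2+16\sum_{j<j'}a_j^2a_{j'}^2.$$
We have $\mathbb EP^2=\Omega(d(a)^2(1+\alpha)^2)$ in each of three cases.

- If $\alpha\notin(\frac12,2)$, then $|\alpha-1|\ge(1+\alpha)/3$, and the first term suffices.
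- If $\alpha\in(\frac12,2)$ and every $a_j\le\frac12$, the second term is at least $1/8$.
- If $\alpha\in(\frac12,2)$ and some $a_j>\frac12$, the last two terms total at least $\frac12\|a-e_j\|^2$.

By (F3) and Chebyshev's inequality, with probability $\Omega(1)$ we have both $|P|=\Omega(d(a)(1+\alpha))$ and $|a\cdot\xi|=O(\alpha)$. The claim follows from $|P|\le\mathrm{dist}(a\cdot\xi,\mathbb B)\,(|a\cdot\xi|+2)$. ∎

*Proof of Lemma 8.* Let $\xi$ be a column of $X$. By Lemma 3,
$$\|a\|^2\le\mathbb E(a\cdot\xi)^2\le\tfrac94\|a\|^2+\omega\Big(\sum_ja_j\Big)^2\le17\|a\|^2.$$
As $\|\xi\|^2\le4N$, fact (F1) gives (T1) with probability $1-o_n(1)$. By Lemma 6, the sum in (T2) has expectation $O(N^{-2}+N^2/m^2)$, so Markov's inequality gives (T2).

For (T3), consider the sets $\{\xi:\mathrm{dist}(a\cdot\xi,\mathbb B)\ge c_1d(a)\}$ as $a$ varies. Each is a fixed Boolean combination of four halfspaces in $\mathbb R^N$, so by Sauer's lemma the family has VC dimension $O(N)$. By Claim 11 and Lemma 3, each has probability at least $c_1/2$ under the column law.

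By (F2), with probability $1-o_n(1)$ every one of these sets contains at least $c_1m/4$ of the columns. Each such column contributes at least $c_1^2d(a)^2$ to $\|u-X^\top a\|^2$, whatever $u\in\mathbb B^m$ is. ∎

*Proof of Lemma 10.* Let $a=a(u)$ and $\lambda=\|\Pi u\|/\sqrt m$. By (T3), some $j$ has $\|a-e_j\|=O(\lambda)$. By (T1),
$$\|u-x^j\|\le\|\Pi u\|+\|X^\top(a-e_j)\|=O(\lambda\sqrt m).$$
Points of $\mathbb B^m$ have norm at least $\sqrt m$, so $\|\hat u-\hat x^j\|=O(\lambda)$. Therefore
$$\|\psi(u)-\Psi^\top a\|\le\|\psi(u)-\psi(x^j)\|+\|\Psi^\top(a-e_j)\|=O(\lambda).$$

Let $\hat X$ have rows $\hat x^1,\dots,\hat x^N$. Then $\|\hat X\|\le\sqrt{34}$ and $b(u)=\|\hat X\hat u\|_4^4-1$. On the Euclidean ball of radius $\sqrt{34}$, the function $\|\cdot\|_4^4$ is $O(1)$-Lipschitz. Hence
$$|b(u)-\beta\cdot a|\le|b(u)-b(x^j)|+\|\beta\|\,\|a-e_j\|=O(\lambda).$$

Given $v$, the vector $G_0$ is Gaussian with covariance at most $I$ and mean $\bar G=\Psi^\top(K+\Phi)^{-1}(v-\mathbb Ev)$. Moreover
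$$\mathbb E\|\bar G\|^2=\mathrm{tr}\big(\Phi(K+\Phi)^{-1}\big)\le6N^2/m.$$
By (3), $\mathbb E[|D(u)|\mid v]=O(\lambda)(1+\|\bar G\|)$. We may therefore take $H=O(1+\|\bar G\|)/(\sigma\sqrt m)$, whose mean is $O(\sqrt{N/m}\,(1+N/\sqrt m))=O(\gamma)$. ∎

## 5 An $\tilde\Omega(\log^{3/2}n)$ lower bound for adaptive testers: Proof of Theorem 2

Constants in this section may depend on $A$. Let $n$ be large, and set
$$s=\lfloor\ln^An\rfloor,\quad u=\lfloor n^{0.1}\rfloor,\quad K=u^2,\quad\delta=\frac{A\ln\ln n}{\ln K},\quad\sigma=\frac1{400\sqrt{A\ln\ln n}},$$
$$d=\Big\lfloor\tfrac1{200}\sqrt{\sigma/\delta}\Big\rfloor,\qquad q=\Big\lfloor\tfrac d{10}\log_2u\Big\rfloor=\Theta\Big(\frac{\log^{3/2}n}{(\log\log n)^{3/4}}\Big).$$
We show that $s$ samples and $q$ adaptive queries do not suffice. Inputs are identified with subsets of $[n]$.

### 5.1 The yes- and no- distributions

**The yes- distribution.** Choose uniformly random disjoint sets $D_1,D_2,S\subseteq[n]$ of sizes $uK$, $uK^2$ and $\lceil K^{1.1}\rceil$. Together they have $O(\sqrt n)$ elements. Assign weights $w_i$ as follows.

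- Coordinates in $D_1$ have weight $1$, and those in $D_2$ have weight $2$.
- A *special* coordinate $i\in S$ has weight $\frac54+y_i$. The $y_i$ are i.i.d., with density proportional to $K^ye^{-y^2/(2\sigma^2)}$ on $[-0.01,0.01]$.
- All other coordinates are *dead* and have weight $3n$.

Let $F(t)$ count the subsets of $D_1\cup D_2$ of weight $t$. Let $t^*$ maximize $F(t)K^{-t}$, and put $F^*=F(t^*)$ and $\theta=t^*+\frac52$. The yes- function is the halfspace $f(Q)=\mathbf 1[w(Q)\le\theta]$.

A *core* is a subset of $D_1\cup D_2$ of weight $t^*$. A pair $\{i,i'\}\subseteq S$ is *feasible* if $y_i+y_{i'}\le0$, and *tight* if $-2\delta\le y_i+y_{i'}\le0$. A *regular* set is the union of a core and a feasible pair. Every regular set satisfies $f$.

**The no- distribution.** Draw $f$ as above, and *remove* each tight pair independently with probability $1/2$. The no- function $f'$ is $0$ on regular sets whose pair is removed, and equals $f$ elsewhere.

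**Lemma 12.** *The function $f$ has $O(F^*K^{2.1})$ satisfying sets that are not regular. With probability $1-o_n(1)$, at least $K^{2.17}$ feasible pairs are not removed.*

*Proof.* By the choice of $t^*$, at most $2F^*K^j$ subsets of $D_1\cup D_2$ have weight at most $t^*+j$. For an irregular satisfying set with $r=0,1,2$ special coordinates we may take $j=2,1,-1$ respectively. For $r\ge3$ we may take $j=2.5-1.24r$. The total is at most
$$2F^*\Big(K^2+|S|K+|S|^2K^{-1}+\sum_{r\ge3}|S|^rK^{2.5-1.24r}\Big)=O(F^*K^{2.1}).$$

The unnormalized density of $y_i$ is $\Omega(1)$ on $[-1/\ln K,0]$ and at most $K^{0.01}$ everywhere. So $\Pr[y_i\le0]\ge K^{-0.011}$. By Chernoff bounds, with probability $1-o_n(1)$ at least $K^{1.089}/2$ special coordinates have $y_i\le0$, and at least a third of the pairs among them are not removed. ∎

**Lemma 13.** *With probability $1-o_n(1)$, the function $f'$ has relative distance at least $1/9$ from every halfspace.*

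We prove this after describing the samples.

### 5.2 Samples alone do not suffice

Give coordinate $i$ the *type* $\tau_i=2$ if $i\in D_2$, and $\tau_i=1$ if $i\in D_1\cup S$. Call the samples $B_1,\dots,B_s$ *blocks*, and let $U$ be their union. If $B_j$ is regular, list its special coordinates in random order as $a_j,b_j$, and write
$$y_{a_j}=Y_j-Z_j,\qquad y_{b_j}=-Y_j-Z_j.$$
The *sample data* consist of the blocks, the types on $U$, and all $a_j,b_j,Y_j,Z_j$.

**Lemma 14.** *For both $f$ and $f'$, the sample data are within total variation distance $o_n(1)$ of a single* ideal distribution *with the following properties.*

1. *The blocks are disjoint. Each has between $u/2$ and $2u+2$ coordinates of each type, and these two counts are determined by its size.*
2. *Given the blocks, the types are arranged uniformly and independently within each block. Given the types, all $a_j,b_j$ are independent and uniform among the type-1 coordinates of their blocks.*
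3. *The vectors $Y$ and $Z$ are independent of each other and of everything else. We have $Y\sim\mathcal N(0,\frac{\sigma^2}2I)$, and $0\le Z_j\le\delta$ for all $j$ with probability $1-o_n(1)$.*

*Proof.* By Lemma 12, up to an error $o_n(1)$, each sample is a uniform core together with an independent uniform *allowed* pair. Allowed means feasible for $f$, and feasible and not removed for $f'$.

*Cores.* Include each $i\in D_1\cup D_2$ independently with odds $K^{-w_i}$. Conditioning on weight $t^*$ gives a uniform core. That weight is the most likely one, so it has probability at least $1/(2n+1)$. By Chernoff bounds, a core has between $u/2$ and $2u$ elements from each of $D_1,D_2$, except with probability $e^{-\Omega(u)}$. Two such cores meet with probability $O(u/K)$.

*Pairs.* Generate the pairs by proposing uniform ordered pairs from $S$ and accepting the allowed ones. By Lemma 12, with probability $1-o_n(1)$ the first $K^{0.04}$ proposals contain $s$ acceptances. These proposals are pairwise disjoint with probability $1-o_n(1)$, and disjoint proposals see fresh weights and fresh removal coins.

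So, up to an error $o_n(1)$, the accepted pairs are disjoint and the $(Y_j,Z_j)$ are i.i.d. with density proportional to $p(Y,Z)h(Y,Z)$. Here $p$ is the product density
$$p(Y,Z)\propto e^{-Y^2/\sigma^2}\cdot K^{-2Z}e^{-Z^2/\sigma^2}\,\mathbf 1[Z\ge0].$$
The factor $h$ is $\mathbf 1[|Y|+Z\le0.01]$ for $f$, and this indicator times $1+\mathbf 1[Z>\delta]$ for $f'$.

In both cases $0\le h\le2$, and $h=1$ when $|Y|\le0.005$ and $Z\le\delta$. Under $p$, the latter event fails with probability at most
$$2e^{-0.005^2/\sigma^2}+K^{-2\delta}=O(\ln^{-2A}n).$$
Replacing $ph$ by $p$ in all $s$ samples therefore costs $o_n(1)$.

*Positions.* The roles of the coordinates are assigned by a uniform permutation, which gives the uniform arrangement within blocks. The type counts are determined because $\tau(B_j)=t^*+2$. Allowing $a_j=b_j$ costs a further $O(s/u)$. ∎

*Proof of Lemma 13.* Let $E$ be the number of feasible pairs. By Lemma 14 for $f$, a uniform feasible pair is tight with probability $1-o_n(1)$, averaged over the weights. By Markov's inequality and Lemma 12, with probability $1-o_n(1)$ at least $E/2$ pairs are tight and $E\ge K^{2.17}$.

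For a halfspace $h$ and a core $C$, the pairs with $h(C\cup\{i,i'\})=1$ form a graph of the form $\{ii':c_i+c_{i'}\le c\}$. Such a graph is determined by an ordering of $S$ and one prefix for each vertex. So there are at most $|S|!\,(|S|+1)^{|S|}=2^{o(E)}$ of them.

By Hoeffding's inequality and a union bound, with probability $1-o_n(1)$ each of these graphs differs from the graph of pairs allowed for $f'$ on at least $E/8$ pairs. Summing over cores, every halfspace disagrees with $f'$ on at least $F^*E/8$ inputs. By Lemma 12, $f'$ has at most $(1+o_n(1))F^*E$ satisfying assignments. ∎

### 5.3 Adaptive queries do not help

Fix the tester's coins. Given the blocks, it is a decision tree of depth $q$. Call a query $Q$ *critical* if $Q\subseteq U$ and $\theta-s\le\tau(Q)\le\theta$. Its *pattern* is the vector $\chi(Q)\in\{-1,0,1\}^s$ with
$$\chi(Q)_j=\mathbf 1[a_j\in Q]-\mathbf 1[b_j\in Q].$$

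The *reference run* answers each query $Q$ from the sample data alone.

- If $Q\not\subseteq U$ or $\tau(Q)>\theta$, it answers $0$.
- If $Q\subseteq U$ and $\tau(Q)<\theta-s$, it answers $1$.
- If $Q$ is critical, it answers $1$ exactly when
$$\tau(Q)+\sum_j\big(\tfrac14-Z_j\big)\big(\mathbf 1[a_j\in Q]+\mathbf 1[b_j\in Q]\big)+\chi(Q)\cdot Y\le\theta.\tag{4}$$

A *hit* is a critical query whose pattern is $\pm e_j\pm e_{j'}$ for some $j\ne j'$, and which has $\chi(Q)\cdot Y-Z_j-Z_{j'}\in[-2\delta,0]$.

**Lemma 15.** *Under the ideal distribution, the reference run contains a hit with probability at most $0.01+o_n(1)$.*

Before proving this, we use it to finish the argument.

*Proof of Theorem 2.* Consider the real experiments, on the likely event that the blocks are regular and disjoint. For $Q\subseteq U$, the left side of (4) is $w(Q)$, and the special coordinates add between $0$ and $0.52s$ to $\tau(Q)$. So the reference answer is $f(Q)$.

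Given the sample data, the roles of the coordinates outside $U$ are uniformly permuted. Hence each reference query $Q\not\subseteq U$ contains a dead coordinate except with probability $O(n^{-1/2})$. The run on $f$ thus equals the reference run with probability $1-o_n(1)$.

If $Q\subseteq U$ and $f'(Q)\ne f(Q)$, then $Q$ is regular and its pair is removed. Sampled pairs are not removed, so the two special coordinates come from different blocks, and $Q$ is a hit. The run on $f'$ therefore equals the reference run unless there is a hit, again up to probability $o_n(1)$.

By Lemmas 14 and 15, the two acceptance probabilities differ by at most $0.01+o_n(1)$. By Lemma 13, a $\frac19$-tester must separate them by $\frac13-o_n(1)$. ∎

### 5.4 Proof of Lemma 15

Fix the blocks. We use the randomness of the types, of the special positions, and of $Y$ in three separate claims.

Let $M=\lceil\sqrt u\rceil$. Call $Q_1,\dots,Q_d\subseteq U$ *spread* if there are sets $E_t,E'_t$ for $t\in[d]$ such that:

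- $E_t$ and $E'_t$ lie in a common block, and each has size at least $M$;
- the indicator of every $Q_i$ is constant on each of these $2d$ sets;
- the $d\times d$ matrix with entries $\mathbf 1[E_t\subseteq Q_i]-\mathbf 1[E'_t\subseteq Q_i]$ is nonsingular.

Say that $\tau$ is *good* if no root-to-leaf path of the tree contains $d$ critical queries that are spread.

**Claim 16.** *The types are good with probability $1-o_n(1)$.*

*Proof.* Fix spread sets $Q_1,\dots,Q_d$. Greedily shrink the sets $E_t,E'_t$ to pairwise disjoint sets of size $M'=\lfloor M/(2d)\rfloor=u^{1/2-o(1)}$. Condition on the types outside these sets and on each total $\tau(E_t\cup E'_t)$.

Except with probability $de^{-\Omega(M')}$, each type occupies at least a tenth of every $E_t\cup E'_t$. The variables $\tau(E_t)$ are then independent shifted hypergeometric variables, with all point probabilities $O(1/\sqrt{M'})$.

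By nonsingularity, the vector $(\tau(Q_i))_i$ determines $(\tau(E_t))_t$. A critical query has at most $s+1$ possible values of $\tau(Q)$. So all the $Q_i$ are critical with probability at most
$$\Big(\frac{O(s)}{\sqrt{M'}}\Big)^d+de^{-\Omega(M')}\le u^{-d/5}.$$
The tree has at most $2^qq^d\le u^{d/10}u^{d/20}$ tuples of $d$ queries on a common path. A union bound finishes the proof. ∎

**Claim 17.** *Fix good types and any $Y,Z$. With probability $1-o_n(1)$ over the special positions, the patterns of the critical queries in the reference run span a space of dimension less than $d$.*

*Proof.* For each of the $2s$ special positions, maintain a *candidate set*. It starts as the set of type-1 coordinates of the block. A critical query $Q$ splits the current set $C$ into $C\cap Q$ and $C\setminus Q$, and we keep the part containing the true position.

These choices determine the answers. Given the past choices, each position is uniform in its candidate set. Let $\rho=\ln^{-3A}n$. Except with probability $2sq\rho=o_n(1)$, every step keeps at least a $\rho$ fraction of every candidate set. Assume that this happens.

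Call a step a *cut* for a position if both parts have size at least $2^dM$. Suppose one position has $d$ cuts, at queries $Q_1,\dots,Q_d$. By the pigeonhole principle, the two parts at the $t$-th cut contain sets $E_t,E'_t$ of size at least $M$ on which all $d$ queries are constant. The resulting matrix is triangular with unit diagonal, which contradicts goodness. So each position has fewer than $d$ cuts.

If a step is not a cut and $|C|\ge2^dM/\rho$, then one part has size less than $\rho|C|$, and the other part is kept. By induction, every candidate set always has size at least
$$\tfrac u2\,\rho^d(1-\rho)^q=u^{1-o(1)},$$
which exceeds $2^dM/\rho=u^{1/2+o(1)}$. Here we used $d=O(\sqrt{\log n})$.

Suppose that $d$ critical queries have linearly independent patterns. Choose indices $j_1,\dots,j_d$ giving a nonsingular minor, and let $E_t,E'_t$ be the final candidate sets of $a_{j_t},b_{j_t}$. These sets show that the queries are spread, again contradicting goodness. ∎

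**Claim 18.** *Fix the types, the special positions and $Z$. The probability over $Y$ that there is a hit and the critical patterns span dimension less than $d$ is at most $384d^2\delta/\sigma$.*

*Proof.* Reveal $\chi(Q)\cdot Y$ after each critical query. By (4), this determines the answer. Let $W_i$ be the span of the critical patterns among the first $i$ queries. The history before step $i$ determines $W_i$. Given that history, $Y$ is Gaussian with covariance $\sigma^2/2$ times the projection onto $W_{i-1}^\perp$.

Say that a vector $v=\pm e_j\pm e_{j'}$ with $j\ne j'$ is *opened* at step $i$ if
$$\dim W_i<d\qquad\text{and}\qquad\mathrm{dist}(v,W_i)\le\tfrac12<\mathrm{dist}(v,W_{i-1}).$$
This event is determined by the history before step $i$. Given such a history, $v\cdot Y$ has standard deviation at least $\sigma/(2\sqrt2)$. So it falls in the fixed interval $I_v=Z_j+Z_{j'}+[-2\delta,0]$ with probability at most $3\delta/\sigma$.

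All opened vectors lie within $1/2$ of a single subspace $W$ of dimension less than $d$. Let $P$ project onto $W$. If $v$ is opened and $v_j\ne0$, then $|\langle v,Pe_j\rangle|=|\langle Pv,e_j\rangle|\ge\frac12$, so $\|Pe_j\|^2\ge\frac18$. Since $\sum_j\|Pe_j\|^2<d$, there are at most $8d$ such indices. Hence at most $128d^2$ vectors are opened.

The expected number of opened $v$ with $v\cdot Y\in I_v$ is therefore at most $128d^2\cdot3\delta/\sigma$. The event in the claim implies that there is at least one. ∎

By the choice of $d$, we have $384d^2\delta/\sigma<0.01$. Claims 16–18 together prove Lemma 15. ∎

## 6 Discussion and open problems

**Limits of the constructions.** The following remarks are informal and are not used above. Adaptive testers can break the first construction with $O(\log n)$ queries, since binary search on the ruler finds the four heights in Lemma 4. In the second construction, about $\sqrt{\log n}$ samples already contain complementary special coordinates from different blocks. One binary search per sample should let a tester exploit this. We therefore do not expect a sharper analysis of it to improve the exponent $3/2$.

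**Directions for future work.** We prove no new upper bound, and our lower bound for fully adaptive testers is only polylogarithmic. The main open question is whether some adaptive tester makes $\mathrm{polylog}(n)$ oracle calls for constant $\varepsilon$. By Theorem 1, such a tester would need $\Omega(\log n/\log\log n)$ rounds. It also remains open whether $1/3$ is the right exponent for non-adaptive testers.
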